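\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\AF}{\mathcal{AF}}
\newcommand{\Teich}{\mathcal{T}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{CiteThm}{Theorem}
\newtheorem{BigThm}{Theorem}
\newtheorem{BigCoro}[BigThm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\title[Lengthening almost-Fuchsian manifolds]{Lengthening almost-Fuchsian
manifolds and proper affine actions of surface groups}
\author{Claude}
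\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quasi-Fuchsian representation of a closed surface group is either Fuchsian
or strictly dominated by a Fuchsian representation. We study whether its closed
geodesics can also be lengthened by a \emph{small} deformation. For
almost-Fuchsian representations we prove that they can: scaling the second
fundamental form of the minimal surface produces a path of hyperbolic
$3$-manifolds, each of which maps to all the later ones by a strict contraction.
The contractions come from matching Hopf differentials, as in the work of
Tholozan on anti-de Sitter $3$-manifolds. It follows that the Hausdorff
dimension of the limit set increases strictly along these paths and has no
non-Fuchsian critical point in almost-Fuchsian space, and that the adjoint of
every non-Fuchsian almost-Fuchsian representation is the linear part of a proper
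affine action on $\mathfrak{sl}(2,\C)$. For general quasi-Fuchsian
representations the answer is negative: in every genus, we exhibit an open set
where no deformation lengthens all geodesics and no such affine action exists.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Quasi-Fuchsian and almost-Fuchsian manifolds}

Throughout the paper, $S$ is a closed oriented surface of genus $g\geq 2$ and
$\Gamma=\pi_1(S)$. We write $\QF(S)$ for the complex manifold of conjugacy
classes of quasi-Fuchsian representations $\rho:\Gamma\to\PSL(2,\C)$. Its
Fuchsian locus is a copy of the Teichm\"uller space $\Teich(S)$. Let
$\ell_\gamma(\rho)$ be the translation length of $\rho(\gamma)$ in $\H^3$, and
$\delta(\rho)$ the Hausdorff dimension of the limit set of $\rho$.

The number $\delta(\rho)$ equals the critical exponent of $\rho(\Gamma)$
\cite{Sullivan} and depends analytically on $\rho$ \cite{Ruelle}. Bowen
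\cite{Bowen} proved that it reaches its minimum exactly on the Fuchsian locus,
and Bridgeman \cite{Bridgeman} proved that it has no local maximum. To our
knowledge, it is not known whether $\delta$ has other critical points.

A representation is \emph{almost-Fuchsian} if it admits an equivariant minimal
immersion $\widetilde S\to\H^3$ with principal curvatures in $(-1,1)$. By the
work of Uhlenbeck \cite{Uhlenbeck}, these representations form an open subset
$\AF(S)$ of $\QF(S)$. Each is determined by the conformal class $X$ of the
minimal surface and the holomorphic quadratic differential $q$ whose real part
is the second fundamental form. The pair $(X,tq)$ is again almost-Fuchsian for
$t\in[0,1+\varepsilon)$. We denote by $\rho_t$ the corresponding representation
and call $(\rho_t)$ the \emph{ray} through $\rho=\rho_1$. It starts at the
Fuchsian representation $\rho_0$ uniformizing $X$.

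Sanders \cite{Sanders} showed that the entropy of the metric induced on the
minimal surface increases along rays. This entropy is only a lower bound for
$\delta$, because closed geodesics of the $3$-manifold leave the minimal
surface. An upper bound for $\delta$ in terms of the principal curvatures is due
to Huang--Wang \cite{HuangWang}. These results leave open whether $\delta$
itself is monotone along rays.

\subsection{Domination and lengthening deformations}

Let $N$ be a complete simply connected Riemannian manifold of curvature at most
$-1$. We say that $\rho\in\QF(S)$ \emph{strictly dominates}
$\rho':\Gamma\to\Isom(N)$ if some $(\rho,\rho')$-equivariant map $\H^3\to N$ has
Lipschitz constant less than $1$. When $\rho$ is Fuchsian, one may replace
$\H^3$ by the invariant plane, and the situation is well understood.

\begin{CiteThm}[Deroin--Tholozan \cite{DT}, Tholozan \cite{Tholozan}]
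Assume that $\rho'$ does not act as a Fuchsian group on a totally geodesic plane
of curvature $-1$ in $N$. Then the Fuchsian representations that strictly
dominate $\rho'$ form a non-empty subset of $\Teich(S)$, homeomorphic to
$\Teich(S)$.
\end{CiteThm}

For $N=\H^2$, non-emptiness was also proved by Gu\'eritaud--Kassel--Wolff
\cite{GKW}. The theorem shows that all the closed geodesics of a non-Fuchsian
quasi-Fuchsian manifold can be made longer at once, but only by jumping to the
Fuchsian locus.

Doing so by a small deformation is a problem of affine geometry. Set
$\g=\mathfrak{sl}(2,\C)\simeq\R^6$. A tangent vector to $\QF(S)$ at $\rho$ is
the class of a cocycle $v:\Gamma\to\g$, which defines an affine action
\begin{equation}\label{eq:affine}
\gamma\cdot K=\Ad(\rho(\gamma))K+v(\gamma),\qquad K\in\g .
\end{equation}
Danciger--Gu\'eritaud--Kassel \cite{DGK16,DGK20} showed that uniformly
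contracting deformations give properly discontinuous actions, and constructed in
this way proper affine actions of closed surface groups on $\R^6$. The strongest
result we know about which linear parts occur is the following.

\begin{CiteThm}[Bridgeman--Canary--Sambarino \cite{BCS}]
There are explicit neighbourhoods $U\subset V$ of the Fuchsian locus in $\QF(S)$
with the following properties. For every non-Fuchsian $\rho\in U$, the
representation $\Ad\circ\rho$ is the linear part of a proper affine action on
$\g$. Every critical point of $\delta$ in $V$ is Fuchsian.
\end{CiteThm}

This leads to a second question: is the adjoint of \emph{every} non-Fuchsian
quasi-Fuchsian representation the linear part of a proper affine action? The
purpose of this article is to answer this question and the one on monotonicity.

\subsection{Domination along rays}

Our main result says that rays are monotone in the strongest sense.

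\begin{BigThm}\label{t:main}
Let $(\rho_t)$ be the ray through a non-Fuchsian almost-Fuchsian representation.
Then $\rho_a$ strictly dominates $\rho_b$ whenever $0\leq a<b$. More precisely,
there is a positive continuous function $t\mapsto c_t$, defined for $t>0$, such
that for $0<a<b$ some $(\rho_a,\rho_b)$-equivariant map $\H^3\to\H^3$ has
Lipschitz constant at most
\[
\exp\Big(-\int_a^b c_t\,\frac{\d t}{t}\Big).
\]
\end{BigThm}

The case $a=0$ is contained in \cite{DT}. For $a>0$ the dominating manifold
contains no totally geodesic surface to project on, and one needs a
three-dimensional map.

\begin{BigCoro}\label{c:dimension}
Along such a ray, every length $\ell_\gamma$, $\gamma\neq1$, is strictly
decreasing and $\delta$ is strictly increasing, with non-zero derivatives for
$t>0$. In particular, every critical point of $\delta$ in $\AF(S)$ is Fuchsian.
\end{BigCoro}

\begin{BigCoro}\label{c:affine}
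Let $\rho\in\AF(S)$ be non-Fuchsian and let $v$ be a cocycle tangent to its ray.
Then the action \eqref{eq:affine} of $\Gamma$ on $\g$ is properly discontinuous.
\end{BigCoro}

Both conclusions of the theorem of Bridgeman--Canary--Sambarino therefore hold
on the whole of $\AF(S)$. We make no claim about inclusions between $\AF(S)$ and
their neighbourhoods. Our second theorem shows that the statement on affine
actions does not extend to $\QF(S)$.

\begin{BigThm}\label{t:locked}
For every genus $g\geq2$, there are a non-empty open set $\mathcal U\subset
\QF(S)$, disjoint from the Fuchsian locus, and non-trivial elements
$\gamma_1,\dots,\gamma_n\in\Gamma$, such that for every $\rho\in\mathcal U$:
\begin{itemize}
\item[(i)] every non-zero $v\in T_\rho\QF(S)$ satisfies
$\d\ell_{\gamma_i}(v)<0$ for some $i$;
\item[(ii)] no affine action on $\g$ with linear part $\Ad\circ\rho$ is properly
discontinuous.
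\end{itemize}
\end{BigThm}

\begin{rmk}
Theorem \ref{t:locked} does not produce a critical point of $\delta$, and we do
not decide whether one exists outside $\AF(S)$. It shows that such points cannot
be ruled out on all of $\QF(S)$ by lengthening every geodesic.
\end{rmk}

\subsection{A further application}

Theorem \ref{t:main} reduces domination by almost-Fuchsian representations to
the Fuchsian case.

\begin{BigCoro}\label{c:contractible}
Let $\rho':\Gamma\to\Isom(N)$ be as in the theorem of Deroin--Tholozan and
Tholozan. The almost-Fuchsian representations that strictly dominate $\rho'$
form a contractible set.
\end{BigCoro}

\subsection{Structure of the article and strategy of the proof}

The idea that we take from \cite{Tholozan} is to compare two metrics by
arranging that they have the same Hopf differential, that is, the same
$(2,0)$-part, with respect to one complex structure. Their difference is then
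conformal, and the comparison comes down to the sign of one function. In
\cite{DT,Tholozan} this is applied to a pair of harmonic maps. We apply it to
two families of equidistant surfaces. Asking that their suitably scaled metrics
have equal Hopf differentials tells us which leaf of one manifold must be sent
to which leaf of the other, and the resulting map is a contraction.

Section \ref{s:minimal} recalls what we need about minimal surfaces. Section
\ref{s:contraction} constructs the contraction and proves Theorem \ref{t:main}
and its corollaries. Section \ref{s:locked} proves Theorem \ref{t:locked} by a
different argument. At the fibre group of a hyperbolic mapping torus, the
deformations that shorten no geodesic form a convex cone preserved by the
monodromy. We choose a monodromy with no positive eigenvalue on a suitable
subspace, which forces this cone to be zero. The appendix contains the general
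facts on lengths and affine actions used along the way.

\section{Minimal surfaces and almost-Fuchsian rays}\label{s:minimal}

\subsection{The Gauss equation}

Fix a complex structure $X$ on $S$ and a holomorphic quadratic differential $q$.
Let $h_0$ be the conformal hyperbolic metric, $\Delta$ its Laplacian, and $\pm
k$, with $k\geq0$, the eigenvalues of $\Re q$ with respect to $h_0$. For
$t\geq0$, a metric $h=e^{2u}h_0$ and the tensor $t\Re q$ are the first and
second fundamental forms of an equivariant minimal immersion $\widetilde
S\to\H^3$ if and only if
\begin{equation}\label{eq:gauss}
\Delta u=e^{2u}-1+t^2k^2e^{-2u}.
\end{equation}
The principal curvatures are then $\pm\lambda$, where $\lambda=tke^{-2u}$. With
the appropriate choice of unit normal, the normal exponential map $\widetilde
S\times\R\to\H^3$ pulls back the hyperbolic metric to
\begin{equation}\label{eq:normal}
\d s^2+\cosh^2\!s\,\big[(1+\tau^2\lambda^2)\,h+2\tau t\Re q\big],
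\qquad \tau=\tanh s .
\end{equation}
The tensor in brackets has eigenvalues $(1\pm\tau\lambda)^2$ with respect to
$h$.

\begin{CiteThm}[Uhlenbeck \cite{Uhlenbeck}, see also \cite{KS}]
If $\lambda<1$ everywhere, the normal exponential map is a diffeomorphism, the
holonomy is quasi-Fuchsian, and the quotient contains no other closed minimal
surface. The set $\AF(S)$ is open in $\QF(S)$, and $\rho\mapsto(X,q)$ is a
homeomorphism from $\AF(S)$ onto an open subset of the bundle of holomorphic
quadratic differentials over $\Teich(S)$.
\end{CiteThm}

\subsection{Rays}

The next lemma also goes back to \cite{Uhlenbeck}. We recall its proof because
the sign of $\partial_tu_t$ is essential for us.

\begin{lem}\label{l:ray}
Equation \eqref{eq:gauss} has at most one solution with $\lambda<1$. Suppose it
has one for $t=1$, and that $q\neq0$. Then it has such a solution $u_t$ for all
$t$ in an interval $[0,1+\varepsilon)$. The family $(u_t)$ is smooth, $u_0=0$,
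and $\partial_tu_t<0$ everywhere on $S$ when $t>0$.
\end{lem}

\begin{proof}
Two solutions $u,u'$ satisfy
$\Delta(u-u')=(e^{2u}-e^{2u'})(1-\lambda\lambda')$. Uniqueness follows from the
maximum principle.

The linearization of \eqref{eq:gauss} is $\Delta-2e^{2u}(1-\lambda^2)$, which is
invertible when $\lambda<1$. The solution thus extends to a smooth family near
$t=1$. Along this family,
\[
\big(\Delta-2e^{2u_t}(1-\lambda_t^2)\big)\,\partial_tu_t=2tk^2e^{-2u_t}.
\]
For $t>0$ the right-hand side is non-negative and not identically zero, so the
strong maximum principle gives $\partial_tu_t<0$. Hence
$\lambda_t=tke^{-2u_t}$ is non-decreasing in $t$. For $t\leq1$ we get
$\lambda_t\leq\lambda_1<1$ and $u_t\geq u_1$. Evaluating \eqref{eq:gauss} at a
maximum gives $u_t\leq0$. These bounds and elliptic estimates allow us to
continue the family down to $t=0$, where uniqueness gives $u_0=0$.
\end{proof}

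We denote by $M_t$ the manifold $S\times\R$ with the metric \eqref{eq:normal}
given by $u_t$. It is a complete hyperbolic manifold with holonomy $\rho_t$.

\section{The contraction from $M_a$ to $M_b$}\label{s:contraction}

\subsection{Matching Hopf differentials}

With respect to $X$, the bracket in \eqref{eq:normal} has $(2,0)$-part $\tau
tq$. The level $s$ of $M_a$ and the level $s'$ of $M_b$ therefore have the same
Hopf differential exactly when $a\tanh s=b\tanh s'$. For $t>0$, this suggests
replacing $s$ by the coordinate
\[
\sigma=t\tanh s\in(-t,t).
\]
Then $M_t$ becomes $S\times(-t,t)$, with the metric
\begin{equation}\label{eq:Gt}
G_t=\Big(\frac{t}{t^2-\sigma^2}\Big)^2\d\sigma^2+\frac{t^2}{t^2-\sigma^2}\,Q_t,
\qquad
Q_t=\big(e^{2u_t}+\sigma^2k^2e^{-2u_t}\big)h_0+2\sigma\Re q .
\end{equation}
At fixed $\sigma$, only the conformal part of $Q_t$ depends on $t$. The manifolds
$M_t$ are now nested, and our contraction will be the inclusion $M_a\subset
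M_b$.

\subsection{Variation of the metric}

For $t>0$, set $w_t=t\,\partial_tu_t$, which is negative by Lemma \ref{l:ray},
and $\Lambda_t=\max_S\lambda_t<1$. The number
\[
c_t=\min\Big\{1,\ \frac{1-\Lambda_t}{1+\Lambda_t}\,\min_S|w_t|\Big\}
\]
is positive and depends continuously on $t$.

\begin{prop}\label{p:variation}
At every point of $S\times(-t,t)$, we have $\ \frac t2\,\partial_tG_t\leq
-c_t\,G_t$.
\end{prop}

\begin{proof}
Derivatives in $t$ are taken at fixed $\sigma$, and we express the results in
terms of $s$ and $\tau=\tanh s=\sigma/t$. First,
\[
t\,\partial_t\log\frac{t}{t^2-\sigma^2}=-\frac{t^2+\sigma^2}{t^2-\sigma^2}
=-\cosh 2s,
\qquad
\frac t2\,\partial_t\log\frac{t^2}{t^2-\sigma^2}=-\frac{\sigma^2}{t^2-\sigma^2}
=-\sinh^2\!s .
\]
Next, the term $2\sigma\Re q$ does not depend on $t$. With $h_t=e^{2u_t}h_0$, we
obtain
\[
\frac t2\,\partial_tQ_t=w_t\big(e^{2u_t}-\sigma^2k^2e^{-2u_t}\big)h_0
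=w_t\,(1-\tau^2\lambda_t^2)\,h_t .
\]
Putting these together,
\[
\frac t2\,\partial_tG_t=-\cosh(2s)\,\d s^2
+\cosh^2\!s\,\big[-\sinh^2\!s\;Q_t+w_t(1-\tau^2\lambda_t^2)\,h_t\big].
\]
Since $Q_t\leq(1+|\tau|\lambda_t)^2h_t$, we have
\[
(1-\tau^2\lambda_t^2)\,h_t\ \geq\ \frac{1-|\tau|\lambda_t}{1+|\tau|\lambda_t}\,Q_t
\ \geq\ \frac{1-\Lambda_t}{1+\Lambda_t}\,Q_t .
\]
The bracket is therefore at most $-c_tQ_t$. As $\cosh 2s\geq1\geq c_t$ and
$G_t=\d s^2+\cosh^2\!s\,Q_t$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $0<a<b$. Integrating Proposition \ref{p:variation} from $a$ to $b$ gives
\[
G_b\leq\exp\Big(-2\int_a^bc_t\,\frac{\d t}{t}\Big)\,G_a\qquad\text{on }
S\times(-a,a).
\]
The inclusion $M_a\subset M_b$ is compatible with the markings. It lifts to a
$(\rho_a,\rho_b)$-equivariant map of $\H^3$ with the announced Lipschitz
constant.

For $a=0$, the metric of $M_0$ is $\d s^2+\cosh^2\!s\,h_0$. The map
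$(x,s)\mapsto(x,0)$ from $M_0$ to $M_b$ has Lipschitz constant at most
$\max_Se^{u_b}<1$.
\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{c:dimension}]
Let $f$ be $(\rho_a,\rho_b)$-equivariant and $C$-Lipschitz. For $y\in\H^3$ and
$\gamma\in\Gamma$,
\[
d\big(f(y),\rho_b(\gamma)f(y)\big)\leq C\,d\big(y,\rho_a(\gamma)y\big).
\]
Hence $\ell_\gamma(\rho_b)\leq C\ell_\gamma(\rho_a)$ and, comparing Poincar\'e
series, $\delta(\rho_b)\geq\delta(\rho_a)/C$. This gives strict monotonicity.
The path $(\rho_t)$ is smooth, and letting $b$ tend to $a$ in Theorem
\ref{t:main} yields, for $t>0$,
\[
\frac{\d}{\d t}\log\ell_\gamma(\rho_t)\leq-\frac{c_t}{t},\qquad
\frac{\d}{\d t}\log\delta(\rho_t)\geq\frac{c_t}{t}.
\]
In particular $\d\delta\neq0$ at $\rho=\rho_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:affine}]
Choose developing maps $D_t:\widetilde S\times(-t,t)\to\H^3$ for the metrics
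$G_t$, depending smoothly on $t$, with holonomies $\rho_t$. The map $D_1$ is a
diffeomorphism, so we can define a vector field $Z$ on $\H^3$ by
$Z\circ D_1=\partial_tD_t|_{t=1}$. The pull-back by $D_1$ of the Lie derivative
of the hyperbolic metric along $Z$ is $\partial_tG_t|_{t=1}$. By Proposition
\ref{p:variation},
\[
\langle\nabla_\xi Z,\xi\rangle\leq-c_1|\xi|^2\qquad\text{for all }\xi\in T\H^3 .
\]
Identify $\g$ with the space of Killing fields. Differentiating the relation
$D_t\circ\gamma=\rho_t(\gamma)\circ D_t$ gives $Z=\rho(\gamma)_*Z+v(\gamma)$,
where $v(\gamma)=\partial_t\rho_t(\gamma)|_{t=1}\,\rho(\gamma)^{-1}$. We
conclude by Proposition \ref{p:proper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:contractible}]
If $\rho\in\AF(S)$ strictly dominates $\rho'$, then so does $\rho_t$ for all
$t\in[0,1]$, by Theorem \ref{t:main} and composition of maps. The map
$(\rho,t)\mapsto\rho_t$ is continuous and fixes the Fuchsian representations. It
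is thus a deformation retraction of our set onto its Fuchsian part, which is
homeomorphic to $\Teich(S)$ by \cite{Tholozan}.
\end{proof}

\section{Representations that cannot be lengthened}\label{s:locked}

A non-elementary discrete and faithful representation $\rho$ of $\Gamma$ is a
smooth point of the character variety. Its tangent space is the cohomology
$H^1(\Gamma,\g)$ with coefficients twisted by $\Ad\circ\rho$. If $\rho(\gamma)$
is loxodromic, then near $\rho$ the function $\ell_\gamma$ is the real part of a
holomorphic function $L_\gamma$, the complex length.

\subsection{An orbifold and its mapping torus}

Let $m=g+1\geq3$ and consider the cocompact Fuchsian group
\[
\Gamma_0=\big\langle r_1,r_2,r_3\ \big|\ r_1^2=r_2^2=r_3^2=(r_1r_2r_3)^m=1
\big\rangle .
\]
Let $\mathcal D_m$ be the dihedral group of order $2m$, generated by two
reflections $e,e'$. Sending $r_1,r_2,r_3$ to $(1,e),(0,e'),(1,\mathrm{id})$
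defines a surjection from $\Gamma_0$ onto $H=\Z/2\Z\times\mathcal D_m$ with
torsion-free kernel. This kernel has Euler characteristic
$4m(\frac1m-\frac12)=2-2g$, and we identify it with $\Gamma$.

Set $A=r_1r_2$ and $B=r_2r_3$. These elements generate a subgroup of index at
most $2$ in $\Gamma_0$. The two braid moves
\[
(r_1,r_2,r_3)\mapsto(r_1r_2r_1,\,r_1,\,r_3),\qquad
(r_1,r_2,r_3)\mapsto(r_1,\,r_3,\,r_3r_2r_3)
\]
replace $(A,B)$ by $(A,AB)$ and by $(AB,B)$ respectively. Performing the first
move twice and then the second defines an automorphism $\varphi$ of $\Gamma_0$
with
\[
\varphi(A)=A^3B,\qquad\varphi(B)=A^2B .
\]
It comes from the mapping class of the sphere with four cone points associated
with the matrix $\left(\begin{smallmatrix}3&2\\1&1\end{smallmatrix}\right)$,
which is pseudo-Anosov. Some power $\varphi^p$ preserves $\Gamma$ and induces a
pseudo-Anosov mapping class of $S$.

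\begin{CiteThm}[Thurston \cite{Thurston}, see \cite{Otal,McMullen}]
The mapping torus of a pseudo-Anosov mapping class of $S$ is a closed hyperbolic
manifold. The restriction of its holonomy to $\Gamma$ is a limit of
quasi-Fuchsian representations.
\end{CiteThm}

The group $\Gamma\rtimes_{\varphi^p}\Z$ has finite index in
$\Gamma_0\rtimes_\varphi\Z$. The latter group acts by conjugation on a normal
subgroup of finite index contained in the former. By Mostow rigidity, the
holonomy of the mapping torus therefore extends to $\Gamma_0\rtimes_\varphi\Z$.
The extension takes values in $\PSL(2,\C)$ because $\Gamma_0$ and $\varphi$
preserve the orientation.

Let $\rho_\infty$ be its restriction to $\Gamma_0$. It is faithful, since
$\Gamma_0$ has no non-trivial finite normal subgroup. It sends elements of
infinite order to loxodromic elements, and its limit set is the whole sphere.
Finally, $\rho_\infty\circ\varphi$ is conjugate to $\rho_\infty$, so $\varphi$
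induces a linear automorphism $\varphi^*$ of $H^1(\Gamma_0,\g)$.

\subsection{The spectrum of the monodromy}

The action of a monodromy on such a cohomology group has been studied by
McMullen \cite{McMullen} and, in trace coordinates, by Porti \cite{Porti}. We
need the following property of our example.

\begin{prop}\label{p:spectrum}
The map $\varphi^*$ has no positive real eigenvalue on $H^1(\Gamma_0,\g)$.
\end{prop}

\begin{proof}
\emph{Coordinates.} Lift $\rho_\infty(r_i)$ to traceless matrices
$R_i\in\SL(2,\C)$. Lift the images of $A$ and $B$ to $R_1R_2$ and $R_2R_3$, and
let $x,y,z$ be the resulting traces of $A$, $B$ and $AB$. These three elements
have infinite order, so $xyz\neq0$. The commutator of the two lifts is
$-(R_1R_3R_2)^2$, and the trace identity for commutators gives
\[
\mu:=x^2+y^2+z^2-xyz=4-\tr(R_1R_2R_3)^2 .
\]
Since $\rho_\infty(r_1r_2r_3)$ has order $m\geq3$, we have $0<\mu<4$. The only
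critical values of the polynomial $x^2+y^2+z^2-xyz$ are $0$ and $4$, so its
level set $\Sigma_\mu\subset\C^3$ is a smooth surface.

Traces of elements of finite order are constant to first order along any
cocycle. Thus $(\d x,\d y,\d z)$ maps $H^1(\Gamma_0,\g)$ to the tangent plane of
$\Sigma_\mu$. This map is injective. Indeed, $x,y,z$ are local coordinates at
irreducible characters of a free group of rank two, and restriction to the
finite index subgroup $\langle A,B\rangle$ is injective on $H^1$.

The traces of $A^3B$, $A^2B$ and of their product are given by
\[
F(x,y,z)=(z',\,y',\,y'z'-x),\qquad y'=xz-y,\quad z'=xy'-z .
\]
The map $F$ preserves $\Sigma_\mu$ and has Jacobian determinant $1$, being a
composition of the maps $(x,z,xz-y)$ and $(z,y,yz-x)$.

\smallskip
\emph{The fixed point.} Since $\rho_\infty\circ\varphi$ is conjugate to
$\rho_\infty$, we have $F(x,y,z)=(\epsilon x,\epsilon'y,\epsilon\epsilon'z)$ for
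some signs $\epsilon,\epsilon'$. If $\epsilon'=-1$ then $xz=0$, which is
excluded. If $\epsilon=-1$, changing the sign of $R_3$ replaces $(x,y,z)$ by
$(x,-y,-z)$, which is then fixed by $F$. We may thus assume that $F$ fixes
$(x,y,z)$, that is,
\[
xz=2y,\qquad z=x(y-1).
\]
Set $\eta=y-1$, which is non-zero. Then $z=x\eta$ and $x^2=2(\eta+1)/\eta$.
Substituting in the definition of $\mu$ gives $\mu=\eta^2+1+2/\eta$, or
\begin{equation}\label{eq:cubic}
\eta^3+(1-\mu)\eta+2=0 .
\end{equation}

\emph{The eigenvalues.} The map $\varphi^*$ is the restriction of $\d F$ to the
image of $H^1(\Gamma_0,\g)$. At the fixed point, the diagonal entries of $\d F$
are $3y$, $-1$ and $x^2+y(x^2-1)$. Their sum is $7+4(\eta+\eta^{-1})$. As $F$
preserves the polynomial defining $\Sigma_\mu$, its differential acts trivially
on the normal line. On the tangent plane it therefore has determinant $1$ and
trace
\[
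6+4(\eta+\eta^{-1}).
\]
If it had a positive real eigenvalue, this trace would be real and at least $2$.
Then $\eta+\eta^{-1}$ would be real and at least $-1$, so $\eta$ would be either
positive, or non-real of modulus $1$.

If $\eta>0$, the left-hand side of \eqref{eq:cubic} is strictly greater than
$\eta^3-3\eta+2=(\eta-1)^2(\eta+2)\geq0$, which is absurd. If $\eta$ is non-real
of modulus $1$, then $\bar\eta$ is also a root of \eqref{eq:cubic} and the third
root is $-2$. This forces $\mu=4$, a contradiction.
\end{proof}

\subsection{The cone of lengthening deformations}

At the point $\rho_\infty|_\Gamma$, consider the closed convex cone
\[
\mathcal C=\big\{v\in H^1(\Gamma,\g)\ \big|\ \d\ell_\gamma(v)\geq0\text{ for all }
\gamma\in\Gamma\setminus\{1\}\big\}.
\]

\begin{prop}\label{p:cone}
The cone $\mathcal C$ is reduced to $\{0\}$.
\end{prop}

\begin{proof}
By Lemma \ref{l:rigidity}, $\mathcal C$ contains no line. The finite group
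$H=\Gamma_0/\Gamma$ acts on $H^1(\Gamma,\g)$ and permutes the linear forms
$\d\ell_\gamma$, so it preserves $\mathcal C$. Suppose that $\mathcal C$ contains
a non-zero vector. The sum of its $H$-translates is then a non-zero element of
\[
\mathcal C_0=\mathcal C\cap H^1(\Gamma,\g)^H=\mathcal C\cap H^1(\Gamma_0,\g).
\]
Every element of $\Gamma_0$ has a power in $\Gamma$. Hence $\mathcal C_0$ is cut
out in $H^1(\Gamma_0,\g)$ by the inequalities $\d\ell_\gamma\geq0$, for all
$\gamma\in\Gamma_0$ of infinite order. It is therefore preserved by $\varphi^*$.

The set of rays of $\mathcal C_0$ is homeomorphic to a non-empty compact convex
set. By Brouwer's theorem, $\varphi^*$ fixes one of these rays, and so has a
positive eigenvalue. This contradicts Proposition \ref{p:spectrum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:locked}]
By Proposition \ref{p:cone} and compactness of the unit sphere of
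$H^1(\Gamma,\g)$, there are $\gamma_1,\dots,\gamma_n$ such that
$\min_i\d\ell_{\gamma_i}(v)<0$ for every non-zero tangent vector $v$ at
$\rho_\infty|_\Gamma$. This property persists in an open neighbourhood of
$\rho_\infty|_\Gamma$ in the character variety. Let $\mathcal U$ be the
intersection of this neighbourhood with $\QF(S)$. It is non-empty by Thurston's
theorem, and (i) holds on it. It contains no Fuchsian representation, because at
such a point all the forms $\d\ell_\gamma$ vanish on $i\,T\Teich(S)$.

Let $\rho\in\mathcal U$. By (i) and Hahn--Banach, the origin lies in the convex
hull of the forms $\d\ell_{\gamma_i}$. Write $\sum\nu_i\,\d\ell_{\gamma_i}=0$,
where the $\nu_i$ are non-negative and not all zero. The form
$\sum\nu_i\,\d L_{\gamma_i}$ is $\C$-linear and has zero real part, so it
vanishes. Every affine action with linear part $\Ad\circ\rho$ has the form
\eqref{eq:affine} for some cocycle $v$, and Proposition \ref{p:improper} gives
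(ii).
\end{proof}

\appendix

\section{Deformations preserving all lengths}

The following lemma adapts an argument that Bridgeman \cite{Bridgeman} gave for
quasi-Fuchsian groups.

\begin{lem}\label{l:rigidity}
Let $\rho:\Gamma\to\PSL(2,\C)$ be discrete and faithful, without parabolic
elements, and assume that its limit set is not contained in a round circle. If
$v\in H^1(\Gamma,\g)$ satisfies $\d\ell_\gamma(v)=0$ for all $\gamma\neq1$, then
$v=0$.
\end{lem}

\begin{proof}
Choose a holomorphic one-parameter family of representations tangent to $v$ and
lift it to $\SL(2,\C)$. A dot denotes the derivative at the central parameter.
For $\gamma\neq1$, let $a_\gamma$ be the eigenvalue of modulus greater than $1$.
By assumption, $\Re(\dot a_\gamma/a_\gamma)=0$.

Call $\gamma$ \emph{twisted} if $a_\gamma^2\notin\R$. Twisted elements exist.
Otherwise the invariant trace field of $\rho(\Gamma)$ would be real, and the
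limit set would lie in a circle \cite[Chapter 3]{MR}.

Let $\gamma$ be twisted and write $a=a_\gamma$. Conjugate the family so that
$\gamma$ acts by $\mathrm{diag}(a,a^{-1})$. Let $\beta$ be an element that does
not commute with $\gamma$, and let $p,p'$ be the diagonal entries of its matrix.
By discreteness, no entry of this matrix vanishes, so $\kappa=(pp'-1)/p^2$ is
well defined and non-zero. From $\tr(\gamma^n\beta)=a^np+a^{-n}p'$ we get,
uniformly for small values of the parameter,
\[
\log a_{\gamma^n\beta}=n\log a+\log p+\kappa\,a^{-2n}+O(|a|^{-4n})
\pmod{2\pi i}.
\]
We differentiate, using Cauchy's estimate on a small disc for the error term,
and take real parts:
\[
0=\Re(\dot p/p)+\Re\big[(\dot\kappa-2n\kappa\,\dot a/a)\,a^{-2n}\big]+O(|a|^{-3n}).
\]
Letting $n\to\infty$ gives $\Re(\dot p/p)=0$. After multiplying by $|a|^{2n}$ and
dividing by $n$, we find that $\Re(\omega^n\kappa\,\dot a/a)\to0$, where
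$\omega=|a|^2/a^2$. As $\omega$ is non-real of modulus $1$, this forces
$\dot a=0$. We have proved that $\dot a_\gamma=0$ for every twisted $\gamma$.

The argument of $a_{\gamma^n\beta}^2$ is $2n\arg a+2\arg p+o(1)$, so
$\gamma^n\beta$ is twisted for infinitely many $n$. For these $n$ we have
$a^n\dot p+a^{-n}\dot p'=0$. Hence $\dot p=\dot p'=0$, and the trace of $\beta$
has zero derivative. The same is true if $\beta$ commutes with $\gamma$, since
the two elements then lie in a common cyclic group. A first order deformation of
an irreducible representation that preserves all traces is a coboundary, so
$v=0$.
\end{proof}

\section{Properness of affine actions}

In this section $\rho$ is quasi-Fuchsian, $v$ is a cocycle, and $\Gamma$ acts on
$\g$ by \eqref{eq:affine}.

\subsection{A sufficient condition}

The first criterion and its proof are due to Danciger--Gu\'eritaud--Kassel
\cite{DGK16,DGK20}.

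\begin{prop}\label{p:proper}
Suppose that a smooth vector field $Z$ on $\H^3$ satisfies
$Z=\rho(\gamma)_*Z+v(\gamma)$ for all $\gamma$, and
$\langle\nabla_\xi Z,\xi\rangle\leq-c|\xi|^2$ for some $c>0$ and all $\xi$. Then
the action is properly discontinuous.
\end{prop}

\begin{proof}
Fix $o\in\H^3$ and let $K\in\g$. Along any unit speed geodesic, the tangential
component of $Z-K$ decreases at rate at least $c$. So $Z-K$ points inwards on
large spheres centred at $o$. It has a unique zero $\pi(K)$, and this zero lies
within distance $|(Z-K)(o)|/c$ of $o$. In particular $\pi$ sends bounded sets to
bounded sets.

Since $Z-\gamma\cdot K=\rho(\gamma)_*(Z-K)$, we have
$\pi(\gamma\cdot K)=\rho(\gamma)\pi(K)$. The action on $\H^3$ is properly
discontinuous, hence so is the action on $\g$.
\end{proof}

\subsection{An obstruction}

The second criterion is a version of Margulis's opposite sign lemma, in the
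spirit of Goldman--Labourie--Margulis \cite{GLM}. We give a direct proof in our
setting.

\begin{prop}\label{p:improper}
Suppose that $\sum_{i=1}^n\nu_i\,\d L_{\gamma_i}(v)=0$ for some non-trivial
$\gamma_i\in\Gamma$ and some $\nu_i>0$. Then the action is not properly
discontinuous.
\end{prop}

\begin{proof}
We first construct elements $\beta_j\in\Gamma$ such that
$\ell_{\beta_j}\to\infty$ while $\d L_{\beta_j}(v)$ stays bounded. After
conjugating the $\gamma_i$, we may assume that their fixed points are all
distinct. Work with $\SL(2,\C)$-lifts of a holomorphic family tangent to $v$.
Let $a_i$ be the larger eigenvalue of $\gamma_i$, and $P_i$ the projection onto
its attracting line along its repelling line. Then $\tr(P_1\cdots P_n)\neq0$.
Set $j_i=\lfloor j\nu_i\rfloor$ and
$\beta_j=\gamma_1^{j_1}\cdots\gamma_n^{j_n}$. Uniformly for small values of the
parameter,
\[
\tr\beta_j=a_1^{j_1}\cdots a_n^{j_n}\big(\tr(P_1\cdots P_n)+o(1)\big).
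\]
Thus $\ell_{\beta_j}\to\infty$. By Cauchy's estimate,
$\d L_{\beta_j}(v)=\sum j_i\,\d L_{\gamma_i}(v)+O(1)=O(1)$.

Each point $y\in\H^3$ determines a Hermitian norm $|\cdot|_y$ on $\g$,
equivariantly under $\PSL(2,\C)$. Using a partition of unity, choose a smooth map
$\psi:\H^3\to\g$ with $\psi(\rho(\gamma)y)=\gamma\cdot\psi(y)$. By cocompactness,
there is a constant $C$ such that $|\d\psi(\xi)|_y\leq C$ for all unit vectors
$\xi$ based at points $y$ of the convex hull of the limit set.

Let $y(t)$ be the axis of $\rho(\beta_j)$, parametrized so that
$y(T)=\rho(\beta_j)y(0)$ with $T=\ell_{\beta_j}$. After conjugating $\beta_j$, we
may assume that $y(0)$ lies in a compact set independent of $j$. Let
$\g=\g^+\oplus\g^0\oplus\g^-$ be the eigenspace decomposition of
$\Ad\rho(\beta_j)$. It is orthogonal for all the norms $|\cdot|_{y(t)}$. These
norms are constant in $t$ on $\g^0$ and equal to $e^{\mp t}|\cdot|_{y(0)}$ on
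$\g^\pm$. Decompose $\frac{\d}{\d t}\psi(y(t))=\omega^++\omega^0+\omega^-$
accordingly. Then
\[
|\omega^-(t)|_{y(0)}\leq Ce^{-t},\qquad|\omega^+(t)|_{y(T)}\leq Ce^{-(T-t)}.
\]
Moreover $\int_0^T\omega^0$ is the $\g^0$-component of
$\beta_j\cdot\psi(y(0))-\psi(y(0))$, hence that of $v(\beta_j)$. Its norm is a
fixed multiple of $|\d L_{\beta_j}(v)|$, which is bounded.

Set $K_j=\psi(y(0))+\int_0^T\omega^-$. The first estimate shows that $K_j$ is
bounded. By equivariance,
\[
\big|\psi(y(0))-\beta_j^{-1}\cdot K_j\big|_{y(0)}
=\big|\psi(y(T))-K_j\big|_{y(T)}
=\Big|\int_0^T(\omega^++\omega^0)\Big|_{y(T)},
\]
so $\beta_j^{-1}\cdot K_j$ is bounded too. The $\beta_j$ take infinitely many
values, and the action is not properly discontinuous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bowen} R. Bowen, \emph{Hausdorff dimension of quasicircles}, Publ.
Math. IH\'ES 50 (1979).

\bibitem{Bridgeman} M. Bridgeman, \emph{Hausdorff dimension and the
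Weil--Petersson extension to quasifuchsian space}, Geom. Topol. 14 (2010).

\bibitem{BCS} M. Bridgeman, R. Canary and A. Sambarino, \emph{Bending, entropy
and proper affine actions of surface groups}, preprint (2026).

\bibitem{DGK16} J. Danciger, F. Gu\'eritaud and F. Kassel, \emph{Geometry and
topology of complete Lorentz spacetimes of constant curvature}, Ann. Sci. \'Ec.
Norm. Sup\'er. 49 (2016).

\bibitem{DGK20} J. Danciger, F. Gu\'eritaud and F. Kassel, \emph{Proper affine
actions for right-angled Coxeter groups}, Duke Math. J. 169 (2020).

\bibitem{DT} B. Deroin and N. Tholozan, \emph{Dominating surface group
representations by Fuchsian ones}, Int. Math. Res. Not. (2016).

\bibitem{GLM} W. Goldman, F. Labourie and G. Margulis, \emph{Proper affine
actions and geodesic flows of hyperbolic surfaces}, Ann. of Math. 170 (2009).

\bibitem{GKW} F. Gu\'eritaud, F. Kassel and M. Wolff, \emph{Compact anti-de
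Sitter 3-manifolds and folded hyperbolic structures on surfaces}, Pacific J.
Math. 275 (2015).

\bibitem{HuangWang} Z. Huang and B. Wang, \emph{On almost-Fuchsian manifolds},
Trans. Amer. Math. Soc. 365 (2013).

\bibitem{KS} K. Krasnov and J.-M. Schlenker, \emph{Minimal surfaces and
particles in 3-manifolds}, Geom. Dedicata 126 (2007).

\bibitem{MR} C. Maclachlan and A. Reid, \emph{The arithmetic of hyperbolic
3-manifolds}, Grad. Texts in Math. 219, Springer (2003).

\bibitem{McMullen} C. McMullen, \emph{Renormalization and 3-manifolds which
fiber over the circle}, Ann. of Math. Stud. 142 (1996).

\bibitem{Otal} J.-P. Otal, \emph{Le th\'eor\`eme d'hyperbolisation pour les
vari\'et\'es fibr\'ees de dimension 3}, Ast\'erisque 235 (1996).

\bibitem{Porti} J. Porti, \emph{Torsion de Reidemeister pour les vari\'et\'es
hyperboliques}, Mem. Amer. Math. Soc. 128 (1997).

\bibitem{Ruelle} D. Ruelle, \emph{Repellers for real analytic maps}, Ergodic
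Theory Dynam. Systems 2 (1982).

\bibitem{Sanders} A. Sanders, \emph{Entropy, minimal surfaces and negatively
curved manifolds}, Ergodic Theory Dynam. Systems 38 (2018).

\bibitem{Sullivan} D. Sullivan, \emph{The density at infinity of a discrete
group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979).

\bibitem{Tholozan} N. Tholozan, \emph{Dominating surface group representations
and deforming closed anti-de Sitter 3-manifolds}, Geom. Topol. 21 (2017).

\bibitem{Thurston} W. Thurston, \emph{Hyperbolic structures on 3-manifolds, II:
surface groups and 3-manifolds which fiber over the circle}, arXiv:math/9801045.

\bibitem{Uhlenbeck} K. Uhlenbeck, \emph{Closed minimal surfaces in hyperbolic
3-manifolds}, in: Seminar on minimal submanifolds, Ann. of Math. Stud. 103
(1983).

\end{thebibliography}

\end{document}
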